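\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Inverse Problem for the Poisson Encounter-Mating Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{92D25, 34A55, 60J28.}
\keywords{Pair formation, mating preferences, mating pattern, identifiability, assortative mating, panmixia, replicator equations.}

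\begin{abstract}
In the Poisson encounter-mating model, monogamous pairs form according to a $k\times k$ matrix of rates which express mating preferences. The final table of pair types is called the mating pattern. Gimelfarb concluded in 1988 that preferences cannot be inferred from patterns. We prove that, in the infinite population limit, they can be inferred once the composition of the population varies. For every $k\ge3$, the patterns of three generic populations determine a generic rate matrix up to a constant factor. Three cannot be replaced by two when $k=3$, and four populations suffice when $k=2$. Without any genericity assumption, two rate matrices give the same pattern in all populations if and only if they are proportional or both panmictic. The pattern of a single population never determines the rates, but a census of the pairs does, provided that at least $2.7\%$ of each type is still single. We also characterize assortative mating for any number of types.
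\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Take $n$ females and $n$ males, each having a type in $[k]:=\{1,\dots,k\}$, where $k\ge2$. Everyone is single at time zero. A single female of type $i$ meets a uniformly chosen single male at rate $\alpha_i$, and a single male of type $j$ meets a uniformly chosen single female at rate $\beta_j$. A meeting of a type-$i$ female with a type-$j$ male produces a permanent pair with probability $p_{ij}$. This is the Poisson encounter-mating model of G\"un and Yilmaz \cite{GYa,GYb}. The law of the pairing process depends only on the \emph{rate matrix}
$$\Pi=(\pi_{ij})_{i,j\in[k]},\qquad \pi_{ij}=p_{ij}(\alpha_i+\beta_j),$$
which is assumed to lie in the set $\cP$ of $k\times k$ matrices with positive entries. The choice $\alpha_i\equiv0$, $\beta_j\equiv1$ corresponds to the individual encounter model of Gimelfarb \cite{Gim}, and then $\Pi$ is the preference matrix $(p_{ij})$ itself.

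For a matrix $G$, we write $G_{i,\cdot}$, $G_{\cdot,j}$ and $G_{tot}$ for its row sums, column sums and total. The max norm of a matrix or vector is $|\cdot|$, and $\underline\pi$, $\overline\pi$ are the smallest and largest entries of $\Pi$. A \emph{population} is a pair $z=(x,y)$ of probability vectors on $[k]$, giving the type frequencies of the two sexes. The set $\cS$ of populations is a product of two simplices. Its relative interior $\cS^\circ$ consists of the populations in which all types are present. Its vertex $e_{ab}$ is the population with only type-$a$ females and type-$b$ males.

Suppose that the type frequencies converge to $z$ as $n\to\infty$. By \cite[Theorem 2.1]{GYb}, the number of type-$ij$ pairs at time $t$, divided by $n$, converges almost surely to the solution $Q(t)=Q(t;\Pi,z)$ of
\begin{equation}\label{ode}
\dot Q_{ij}=\frac{\pi_{ij}X_iY_j}{Z},\qquad Q(0)=0,
\end{equation}
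where $X_i=x_i-Q_{i,\cdot}$, $Y_j=y_j-Q_{\cdot,j}$ and $Z=1-Q_{tot}$. By \cite[Theorem 2.5]{GYb}, the final table of pairs, divided by $n$, converges almost surely to the \emph{mating pattern}
$$M(\Pi,z):=\lim_{t\to\infty}Q(t;\Pi,z).$$
Its row sums are $x_i$ and its column sums are $y_j$. The frequencies $A=X/Z$ and $B=Y/Z$ among singles solve the replicator equations \cite[Theorem 3.1]{GYb}
\begin{equation}\label{rep}
\dot A_i=-A_i\big[(\Pi B)_i-A^T\Pi B\big],\qquad \dot B_j=-B_j\big[(\Pi^TA)_j-A^T\Pi B\big].
\end{equation}
We denote their flow on $\cS$ by $\phi_t=\phi_t^\Pi$, so that $\phi_tz=(A(t),B(t))$. Moreover,
\begin{equation}\label{mass}
\dot Q_{ij}=\pi_{ij}ZA_iB_j,\qquad \dot Z=-Z\,A^T\Pi B,\qquad e^{-\overline\pi t}\le Z(t)\le e^{-\underline\pi t}.
\end{equation}

\subsection{Identifiability and fine balance}

Multiplying $\Pi$ by a constant only changes the unit of time, so $M(c\Pi,z)=M(\Pi,z)$ for $c>0$. Hence the following is the most that one can ask of mating patterns.

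\begin{definition}
The populations $z_1,\dots,z_m$ identify $\Pi\in\cP$ if every $\Pi'\in\cP$ satisfying $M(\Pi',z_\nu)=M(\Pi,z_\nu)$ for $\nu=1,\dots,m$ is a constant multiple of $\Pi$.
\end{definition}

This is a global requirement: $\Pi'$ need not be close to $\Pi$ or generic in any sense. For a $k\times k$ matrix $F$, put
$$\Delta F(i,i';j,j'):=F_{ij}+F_{i'j'}-F_{ij'}-F_{i'j}.$$

\begin{definition}
The matrix $\Pi$ satisfies fine balance if $\Delta\Pi\equiv0$. It is supermodular if $\Delta\Pi(i,i';j,j')\ge0$ whenever $i<i'$ and $j<j'$. It is tie-free if no row or column contains two equal entries.
\end{definition}

The terms ``almost every'' and ``null'' refer to Lebesgue measure on $\cP$, on $\cS$, or on their products. Almost every $\Pi$ is tie-free and violates fine balance.

\subsection{Previous results}

Mating patterns can be recorded in the field, whereas measuring preferences directly requires experiments. One would therefore like to compute preferences from patterns. Gimelfarb \cite{Gim} found that different preferences can produce the same pattern, and concluded that this inverse problem cannot be solved; see the account in \cite[Section 1.4]{GYa}. For individual encounters, his evidence was the conjecture that fine balance implies panmixia, i.e., uncorrelated types in pairs. G\"un and Yilmaz proved this conjecture and its converse for finite populations in \cite{GYa}. For infinite populations, \cite[Theorem 3.3]{GYb} states that
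\begin{equation}\label{panmixia}
M_{ij}(\Pi,z)=x_iy_j\quad\text{for all $z\in\cS$ whenever $\Pi$ satisfies fine balance.}
\end{equation}
Outside fine balance, they determined the sign of the correlation when $k=2$. This was done for finite populations in \cite{GYa}, and for infinite ones with $\pi_{12}=\pi_{21}$ and $x=y$ in \cite[Theorem 4.1]{GYb}. We know of no earlier theorem that recovers $\Pi$ from $M$.

Preferences are estimated from mated pairs in other statistical models \cite{Car,Cla}. In the static marriage models of Dagsvik \cite{Dag} and of Choo and Siow \cite{CS}, they are explicit functions of the numbers of pairs and singles. Here no singles remain, and $M$ is the limit of a nonlinear evolution for which no general formula is known.

There are also general results on identifying the parameters of ODEs from several experiments. Sontag \cite{Son} showed that, for analytic responses with $r$ parameters, $2r+1$ generic experiments distinguish all parameters that can be distinguished at all. For algebraic models, Ovchinnikov, Pillay, Pogudin and Scanlon \cite{OPPS} showed that one additional generic experiment suffices to pass from local to global identifiability. The last step in the proof of our main theorem follows the same principle. These results do not apply to $M$, which is observed at infinite time and which we only know to be analytic on certain basins of attraction. Nor do they say which rate matrices can be distinguished.

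\subsection{Overview of results}

Our main result is Theorem \ref{thmmain}. It says that, for every $k\ge3$,
$$z_1,z_2,z_3\ \text{ identify }\ \Pi\qquad\text{for almost every }(\Pi,z_1,z_2,z_3)\in\cP\times\cS^3.$$
Thus the number of populations needed does not grow with the number of types. For $k=2$, the same holds with four populations. As a consequence, the rates can be estimated consistently, up to scale, from the final tables of large finite populations (Corollary \ref{corest}). Theorem \ref{thmtwo} shows that two populations fail on an open set when $k=3$. So three is the least number that works for all $k\ge3$.

The starting point, in Section \ref{sec2}, is that $M$ solves a transport equation in $z$ which is \emph{linear} in $\Pi$. The computation behind it also characterizes assortative mating for all $k$. In particular, increasing functions of the types of partners are nonnegatively correlated in every population if and only if $\Pi$ is supermodular (Theorem \ref{thmsort}).

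In Section \ref{sec3}, we expand the transport equation at a vertex of $\cS$ and prove that \eqref{panmixia} is the only obstruction to the inverse problem (Theorem \ref{thmrigid}). For all $\Pi,\Pi'\in\cP$,
$$M(\Pi,\cdot)\equiv M(\Pi',\cdot)\quad\Longleftrightarrow\quad\text{$\Pi'=c\Pi$ for some $c$, or both satisfy fine balance.}$$
For tie-free $\Pi$, agreement on a set of populations of positive measure is enough. In Section \ref{sec4}, we show by analytic continuation that, for $k\ge3$, two patterns generically leave only countably many candidates. By Theorem \ref{thmrigid}, a third pattern then removes the false ones.

Finally, Section \ref{sec5} treats a single population. Every positive table with the correct margins is the pattern of a set of rate matrices of dimension at least $2k-1$ (Theorem \ref{thmone}). Hence Gimelfarb's conclusion holds for one population, whatever $\Pi$ is. In contrast, the table $Q(T)$ at a finite time $T$ determines $\Pi$ as long as more than the fraction $e^{-2\pi/\sqrt3}=0.0265\ldots$ of each type is still single (Theorem \ref{thmcensus}). This holds for all $k$ and all $\Pi$, including those that satisfy fine balance.

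\subsection{Some remarks and open problems}

The object that we recover is $\Pi$. It gives $(p_{ij})$ up to a constant factor when the encounter rates are known up to a common factor, as in Gimelfarb's individual encounter model. Otherwise, no observation of the permanent pairs can separate $p_{ij}$ from $\alpha_i+\beta_j$.

Theorem \ref{thmmain} is an almost everywhere statement, so it says nothing about a prescribed null family such as the symmetric matrices. Theorems \ref{thmrigid}(a) and \ref{thmcensus} do cover such families.

We do not know whether two populations suffice when $k\ge4$, or three when $k=2$. By Lemma \ref{lemrank}, they generically do so locally. We do not claim that the constant in Theorem \ref{thmcensus} is optimal, and we do not treat Gimelfarb's mass encounter model.

\section{Analysis of the mating pattern}\label{sec2}

\subsection{A transport equation}

For a real $k\times k$ matrix $H$, let $V^H$ be the vector field in \eqref{rep} with $H$ in place of $\Pi$. Write $V^Hf$ for the derivative of $f$ along its flow, and define
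$$\lambda_{ij}^H(z):=(Hy)_i+(H^Tx)_j-x^THy,\qquad \cL_{ij}^Hf:=\lambda^H_{ij}f-V^Hf.$$
These objects are linear in $H$. We omit the superscript when $H=\Pi$. By \eqref{rep} and \eqref{mass},
\begin{equation}\label{weight}
Z(t)A_i(t)B_j(t)=x_iy_j\,w_{ij}(t,z),\qquad w_{ij}(t,z):=\exp\Big(-\int_0^t\lambda_{ij}(\phi_sz)\,ds\Big).
\end{equation}
For $z\in\cS^\circ$, it follows that
\begin{equation}\label{defR}
R_{ij}(z)=R_{ij}(\Pi,z):=\frac{M_{ij}(\Pi,z)}{x_iy_j}=\pi_{ij}\int_0^\infty w_{ij}(t,z)\,dt.
\end{equation}
Splitting the integral at $T$ gives
\begin{equation}\label{restart}
R_{ij}(z)=\pi_{ij}\int_0^Tw_{ij}(t,z)\,dt+w_{ij}(T,z)R_{ij}(\phi_Tz),
\end{equation}
or, equivalently,
\begin{equation}\label{restartM}
M(\Pi,z)=Q(T)+Z(T)M(\Pi,\phi_Tz).
\end{equation}
By \eqref{restart}, $R_{ij}$ is $C^1$ along orbits. Differentiating in $T$, we obtain
\begin{equation}\label{transport}
\cL_{ij}R_{ij}=\pi_{ij}\qquad\text{on }\cS^\circ.
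\end{equation}
We will also use the identity
\begin{equation}\label{duhamel}
f(z)-w_{ij}(T,z)f(\phi_Tz)=\int_0^Tw_{ij}(t,z)\,(\cL_{ij}f)(\phi_tz)\,dt,
\end{equation}
valid for any $f$ that is $C^1$ along the orbit segment in question.

\subsection{Characterization of assortative mating}

\begin{theorem}\label{thmsort}
Let $\Pi\in\cP$ and let $F$ be a real $k\times k$ matrix. The inequality
\begin{equation}\label{sort}
\sum_{i,j}F_{ij}M_{ij}(\Pi,z)\ge\sum_{i,j}F_{ij}x_iy_j
\end{equation}
holds for every $z\in\cS$ if and only if $\Delta F\cdot\Delta\Pi\ge0$ pointwise. If, in addition, $\Delta F\cdot\Delta\Pi\not\equiv0$, then \eqref{sort} is strict on $\cS^\circ$. In particular, \eqref{sort} holds for all $z$ and all $F_{ij}=f_ig_j$ with $f,g$ nondecreasing if and only if $\Pi$ is supermodular.
\end{theorem}

\begin{remark}
For $k=2$, this is the trichotomy of \cite[Theorem 4.1]{GYb} without the symmetry assumptions. Supermodularity plays the analogous role in Becker's theory of optimal marriage assignments \cite{Bec}.
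\end{remark}

\begin{proof}[Proof of Theorem \ref{thmsort}]
Since $Z(t)\to0$, \eqref{weight} gives $x_iy_j=\int_0^\infty\lambda_{ij}(A,B)ZA_iB_j\,dt$. Also,
$$\pi_{ij}-\lambda_{ij}(A,B)=\sum_{i',j'}A_{i'}B_{j'}\Delta\Pi(i,i';j,j').$$
Now use $M_{ij}=\int_0^\infty\pi_{ij}ZA_iB_j\,dt$ and the antisymmetry of $\Delta\Pi$ in each pair of indices to get
$$\sum_{i,j}F_{ij}(M_{ij}-x_iy_j)=\sum_{i<i'}\sum_{j<j'}(\Delta F\cdot\Delta\Pi)(i,i';j,j')\int_0^\infty ZA_iA_{i'}B_jB_{j'}\,dt.$$
The integral is positive if $x_ix_{i'}y_jy_{j'}>0$, and zero otherwise. This proves sufficiency and strictness. For necessity, take $x$ and $y$ with supports $\{i,i'\}$ and $\{j,j'\}$. The last assertion follows because $\Delta F=(f_i-f_{i'})(g_j-g_{j'})$ in that case.
\end{proof}

\subsection{Dependence on the parameters}

The flow $\phi_t$ can have unstable rest points, and then its derivatives grow exponentially. Nevertheless, $M$ is differentiable in $\Pi$ everywhere.

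\begin{lemma}\label{lemC1}
$M$ is continuous on $\cP\times\cS$, and $M(\cdot,z)$ is $C^1$ on $\cP$ for every $z\in\cS$.
\end{lemma}

\begin{proof}
All estimates below are uniform for $z\in\cS$ and for $\Pi$ in a compact subset of $\cP$. In the time variable $s=\int_0^tZ^{-1}$, which satisfies $t\le s\le te^{\overline\pi t}$, equation \eqref{ode} becomes the polynomial system $dQ_{ij}/ds=\pi_{ij}X_iY_j$. Its solution at a fixed $s$ is smooth in $(\Pi,z)$, and it converges uniformly to $M$ as $s\to\infty$. This proves continuity.

Let $W$ be the derivative of this solution, at fixed $s$, with respect to $\Pi$ in a direction $H=(h_{ij})$ with $|H|\le1$. It remains to show that $W$ converges uniformly as $s\to\infty$. Put $\xi_i=-W_{i,\cdot}$ and $\eta_j=W_{\cdot,j}$. In the time $t$ of the unperturbed solution, the variational equation reads
\begin{equation}\label{variation}
\dot W_{ij}=h_{ij}ZA_iB_j+\pi_{ij}B_j\xi_i-\pi_{ij}A_i\eta_j.
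\end{equation}
Consider the time-inhomogeneous Markov chain on the $2k$ female and male types that jumps from female type $i$ to male type $j$ at rate $\pi_{ij}B_j(t)$, and from $j$ to $i$ at rate $\pi_{ij}A_i(t)$. Summing \eqref{variation} over rows and columns shows that $(\xi,\eta)$ solves the forward equation of this chain, starting from zero, with a source term. The source has total mass zero and $\ell^1$ norm at most $2Z\le2e^{-\underline\pi t}$.

The total jump rate at each state lies in $[\underline\pi,\overline\pi]$. Given $t_0$, choose $i_0$ with $A_{i_0}(t_0)\ge1/k$. Then $A_{i_0}\ge e^{-\overline\pi}/k$ on $[t_0,t_0+1]$. Considering paths with one or two jumps, we see that, from any state at time $t_0$, the chain is at $i_0$ at time $t_0+1$ with probability at least $k^{-1}e^{-2\overline\pi}\min(\underline\pi,\underline\pi^2/2)$. This is Doeblin's condition. It implies that the chain contracts measures of total mass zero in $\ell^1$ at a uniform exponential rate. By Duhamel's formula, $|\xi(t)|+|\eta(t)|\le Ce^{-ct}$ for some $c,C>0$. Hence $\dot W$ decays exponentially by \eqref{variation}, and $W$ converges uniformly.
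\end{proof}

We call $e_{ab}$ a \emph{sink} of $\Pi$ if $\pi_{ab}$ is strictly smaller than all other entries in its row and column, and a \emph{weak sink} if the corresponding weak inequalities hold. Near $e_{11}$, we use the coordinates
$$u=(u_p)_{p\in[2k-2]}=(x_2,\dots,x_k,y_2,\dots,y_k)$$
and the following linear functions of $\Pi$:
$$\rho_i=\pi_{i1}-\pi_{11},\quad \sigma_j=\pi_{1j}-\pi_{11},\quad \mu_{ij}=\pi_{11}+\rho_i+\sigma_j,\quad d_{ij}=\pi_{ij}-\mu_{ij}.$$
Note that $\rho_1=\sigma_1=0$, and that fine balance means $d\equiv0$. In these coordinates, \eqref{rep} takes the form
\begin{equation}\label{local}
\dot u_p=-u_p\,g_p(\Pi,u),\qquad g(\Pi,0)=(\rho_2,\dots,\rho_k,\sigma_2,\dots,\sigma_k),
\end{equation}
with polynomials $g_p$. We also have
\begin{equation}\label{locallambda}
\lambda_{ij}(z)=\mu_{ij}+\sum_{a\ge2}d_{aj}x_a+\sum_{b\ge2}d_{ib}y_b+O(|u|^2).
\end{equation}
Any other vertex can be moved to $e_{11}$ by relabeling the female and the male types separately.

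For a sink $v$, let $\cB_v(\Pi):=\{z\in\cS^\circ:\phi_tz\to v\}$. The next lemma is essentially known from the theory of replicator dynamics in potential games \cite{KPT,PP}; see \cite{MPP} for discrete time. We include the argument for completeness.

\begin{lemma}\label{lemsink}
If $\Pi$ is tie-free, then almost every $z\in\cS$ belongs to $\cB_v(\Pi)$ for some sink $v$.
\end{lemma}

\begin{proof}
Under the substitution $A_i=a_i^2$, $B_j=b_j^2$, the system \eqref{rep} is the negative gradient flow of the analytic function $\frac14\sum\pi_{ij}a_i^2b_j^2$ on a product of two unit spheres. By the theorem of {\L}ojasiewicz \cite{Loj}, every orbit converges to a rest point.

We claim that the linearization has a positive eigenvalue at every rest point $(x,y)$ that is not a sink. At a vertex, this follows from \eqref{local} and the absence of ties. At any other rest point, put $c=x^T\Pi y$ and $K_{ij}=\sqrt{x_i}(\pi_{ij}-c)\sqrt{y_j}$. Then $K\ne0$ because $\Pi$ is tie-free. The rest point equations give $K\sqrt y=0$ and $K^T\sqrt x=0$. Choose unit vectors $f,g$ and $\tau>0$ with $Kg=\tau f$ and $K^Tf=\tau g$. Then $f\perp\sqrt x$ and $g\perp\sqrt y$, so $\xi_i=\sqrt{x_i}f_i$, $\eta_j=-\sqrt{y_j}g_j$ defines a nonzero tangent vector to the face containing $(x,y)$. The linearization maps it to the vector with components $-x_i(\Pi\eta)_i=\tau\xi_i$ and $-y_j(\Pi^T\xi)_j=\tau\eta_j$. This proves the claim.

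Apply the center-stable manifold theorem \cite[Theorem III.7]{Shu} to $\phi_1$, which is defined near $\cS$ in its affine hull. Each rest point that is not a sink has a neighborhood $O$ such that the points whose forward orbit stays in $O$ lie in a $C^1$ submanifold of positive codimension. Countably many such neighborhoods cover these rest points. An initial point whose orbit converges to one of them lies in the preimage of one of the submanifolds under some $\phi_n$, $n\in\mathbb N$. The union of these preimages is null.
\end{proof}

For a list $\bv=(v_1,\dots,v_m)$ of vertices, define
$$\cU_\bv:=\big\{(\Pi,z_1,\dots,z_m):\ v_\nu\text{ is a sink of }\Pi\in\cP\text{ and }z_\nu\in\cB_{v_\nu}(\Pi)\text{ for all }\nu\big\}.$$

\begin{lemma}\label{leman}
The set $\cU_\bv$ is open and connected (possibly empty), and each $R(\Pi,z_\nu)$ is real analytic on it. For a fixed $\Pi$ with a sink $v$, the set $\cB_v(\Pi)$ is open and connected, and it contains all points of $\cS^\circ$ near $v$.
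\end{lemma}

\begin{proof}
Let $\mathcal K\subset\cP$ be a compact set of matrices having $e_{11}$ as a sink. On $\mathcal K$, the numbers $g_p(\Pi,0)$ and $\mu_{ij}$ are positive. So there are $\epsilon,c>0$ such that $\operatorname{Re}g_p\ge c$ and $\operatorname{Re}\lambda_{ij}\ge c$ for all complex $u$ with $|u|<\epsilon$ and all complex $\Pi$ within $\epsilon$ of $\mathcal K$. For such data, \eqref{local} gives $|u(t)|\le e^{-ct}|u(0)|$, and therefore $|w_{ij}|\le e^{-ct}$. The integral in \eqref{defR} thus converges uniformly and is holomorphic in $(\Pi,u)$.

An orbit converges to the sink if and only if it enters this neighborhood at some finite time $T$. This proves openness. Analyticity follows from \eqref{restart} and the analyticity of the flow at finite times.

Take two points of $\cU_\bv$, with matrices $\Pi$ and $\Pi'$. Every matrix on the segment $\mathcal K=[\Pi,\Pi']$ has all the $v_\nu$ as sinks. Move each population along its orbit into the neighborhood of its sink provided above. The intersection of this neighborhood with $\cS^\circ$ is convex, so the two resulting points are joined by a segment in $\cU_\bv$. The same argument with $\Pi'=\Pi$ applies to $\cB_v(\Pi)$.
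\end{proof}

Let $\one$ be the matrix whose entries all equal one.

\begin{lemma}\label{lemweak}
There is an open neighborhood $\cN\subset\cP$ of $\one$ such that the integral in \eqref{defR} extends $R$ to a $C^2$ function on $\cN\times\cS$. For $\Pi\in\cN$,
\begin{equation}\label{vertexvalue}
R_{ij}(\Pi,e_{ab})=\frac{\pi_{ij}}{\lambda_{ij}(e_{ab})}=\frac{\pi_{ij}}{\pi_{ib}+\pi_{aj}-\pi_{ab}}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|\Pi-\one|<\epsilon$. On $\cS$ we have $\lambda_{ij}\ge1-3\epsilon$ and $V^\Pi=V^{\Pi-\one}$, so the $z$-derivative of $V^\Pi$ is $O(\epsilon)$. If $\epsilon$ is small, Gronwall's inequality, applied to the first and second variational equations, shows that the derivatives of $\phi_t^\Pi z$ in $(\Pi,z)$ up to order two are $O(e^{t/10})$. Then $w_{ij}$ and its derivatives up to order two are $O(e^{-t/2})$, and we may differentiate under the integral. Formula \eqref{vertexvalue} holds because vertices are rest points.
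\end{proof}

\section{Rigidity}\label{sec3}

\begin{theorem}\label{thmrigid}
Let $\Pi,\Pi'\in\cP$.
\begin{itemize}
\item[(a)] $M(\Pi,z)=M(\Pi',z)$ for all $z\in\cS$ if and only if $\Pi$ and $\Pi'$ are proportional or both satisfy fine balance.
\item[(b)] If $\Pi$ is tie-free and violates fine balance, and $\Pi'$ is not proportional to $\Pi$, then $M(\Pi,z)\ne M(\Pi',z)$ for almost every $z\in\cS$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas. The first computes $R$ to first order at a weak sink. The second shows that this expansion determines $\Pi$ up to scale.

\begin{lemma}\label{lemjet}
Let $e_{11}$ be a weak sink of $\Pi\in\cP$, and define
\begin{equation}\label{jet}
\hat R_{ij}(z):=\frac{\pi_{ij}}{\mu_{ij}}\bigg(1-\sum_{a\ge2}\frac{d_{aj}}{\mu_{ij}+\rho_a}\,x_a-\sum_{b\ge2}\frac{d_{ib}}{\mu_{ij}+\sigma_b}\,y_b\bigg).
\end{equation}
For every $\kappa>0$, we have $R_{ij}=\hat R_{ij}+O(|u|^2)$ as $u\to0$ in the cone $\min_pu_p\ge\kappa|u|$.
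\end{lemma}

\begin{proof}
All denominators in \eqref{jet} are at least $\pi_{11}$. By \eqref{local} and \eqref{locallambda}, we have $\cL_{ij}\hat R_{ij}=\pi_{ij}+O(|u|^2)$. Since $g_p(\Pi,0)\ge0$, we also have $\dot u_p\le C|u|u_p$ for some $C>0$. Consequently, an orbit starting from a small $u$ satisfies $|u(t)|\le2|u|$ and $w_{ij}\le e^{-\pi_{11}t/2}$ up to time $T=1/(4C|u|)$. Applying \eqref{duhamel} to $R_{ij}-\hat R_{ij}$ and using \eqref{transport}, we get
$$R_{ij}(z)-\hat R_{ij}(z)=O(|u|^2)+w_{ij}(T,z)R_{ij}(\phi_Tz).$$
By \eqref{restart}, the last term equals $(M_{ij}-Q_{ij}(T))/(x_iy_j)$. In the cone, it lies between $0$ and $e^{-\underline\pi T}(\kappa|u|)^{-2}$, which is $O(|u|^2)$.
\end{proof}

\begin{lemma}\label{lemrigid}
Suppose that $\Pi\in\cP$ violates fine balance and has a weak sink $v$. Let $\Pi'\in\cP$. Suppose that, on the part of $\cS^\circ$ near $v$, the function $R=R(\Pi,\cdot)$ is $C^1$ along the orbits of $\Pi'$ and satisfies $\cL^{\Pi'}_{ij}R_{ij}=\pi'_{ij}$ for all $i,j$. Then $\Pi'$ is proportional to $\Pi$.
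\end{lemma}

\begin{proof}
Assume that $v=e_{11}$. Fix $i,j$, and expand the polynomial
$$\Gamma:=\pi'_{ij}-\cL_{ij}^{\Pi'}\hat R_{ij}=\Gamma_0+\sum_p\Gamma_pu_p+O(|u|^2).$$
Fix $\zeta\in(0,\infty)^{2k-2}$, and run the flow of $\Pi'$ from $u=\epsilon\zeta$ for unit time. Then $u_p(t)=\epsilon\zeta_pe^{-g_p(\Pi',0)t}+O(\epsilon^2)$, so the orbit stays in a fixed cone of the kind in Lemma \ref{lemjet}. Apply \eqref{duhamel}, for the matrix $\Pi'$, to $R_{ij}-\hat R_{ij}$. This gives
$$\int_0^1w_{ij}^{\Pi'}(t,z)\,\Gamma(u(t))\,dt=O(\epsilon^2).$$
Letting $\epsilon\to0$ shows that $\Gamma_0=0$. Dividing by $\epsilon$ before taking the limit then shows that $\sum_pc_p\Gamma_p\zeta_p=0$, with constants $c_p>0$ that do not depend on $\zeta$. Hence every $\Gamma_p$ is zero.

Consider the linear space of all real matrices $H=(h_{ij})$ such that $h_{ij}-\cL^H_{ij}\hat R_{ij}=O(|u|^2)$ for all $i,j$. It contains both $\Pi$ and $\Pi'$. Let $\rho^H,\sigma^H,\mu^H,d^H$ be formed from $H$ in the same way as $\rho,\sigma,\mu,d$ are formed from $\Pi$. By \eqref{local}, \eqref{locallambda} and \eqref{jet}, this space is given by the equations
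\begin{equation}\label{linear}
h_{ij}=\frac{\pi_{ij}}{\mu_{ij}}\mu^H_{ij},\qquad d^H_{aj}=d_{aj}\frac{\mu^H_{ij}+\rho^H_a}{\mu_{ij}+\rho_a},\qquad d^H_{ib}=d_{ib}\frac{\mu^H_{ij}+\sigma^H_b}{\mu_{ij}+\sigma_b},
\end{equation}
for $i,j\in[k]$ and $a,b\ge2$.

Since fine balance fails, $d_{ab}\ne0$ for some $a,b\ge2$. Choose $c$ so that $H=\Pi'-c\Pi$ has $d^H_{ab}=0$. The second equation in \eqref{linear} with $j=b$, and the third with $i=a$, give
$$h_{1b}+\rho^H_i+\rho^H_a=0\quad\text{and}\quad h_{a1}+\sigma^H_j+\sigma^H_b=0\qquad\text{for all }i,j\in[k].$$
Thus $\rho^H$ and $\sigma^H$ are constant. They vanish because $\rho^H_1=\sigma^H_1=0$. It follows that $h_{11}=h_{1b}=0$, so $\mu^H\equiv0$. The first equation in \eqref{linear} now gives $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrigid}(a)]
Sufficiency follows from scale invariance and \eqref{panmixia}. Conversely, suppose that the patterns agree and that one of the matrices, say $\Pi$, violates fine balance. A smallest entry of $\Pi$ gives a weak sink. Since $R(\Pi,\cdot)=R(\Pi',\cdot)$, equation \eqref{transport} for $\Pi'$ verifies the hypothesis of Lemma \ref{lemrigid}.
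\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrigid}(b)]
Suppose that the set $E=\{z\in\cS^\circ:M(\Pi,z)=M(\Pi',z)\}$, which is closed in $\cS^\circ$, has positive measure. Write $\phi'$ for the flow of $\Pi'$, and consider the Borel sets
$$E_n=\{z\in E:\ \phi'_tz\notin E\text{ for all }0<t\le1/n\}.$$
The uncountably many sets $\phi'_t(E_n)$, $0\le t\le1/n$, are disjoint. So one of them is null, and hence $E_n$ is null. Therefore, for almost every $z\in E$, there are arbitrarily small $t>0$ with $\phi'_tz\in E$.

By Lemma \ref{lemsink}, a set of such points of positive measure lies in $\cB_v(\Pi)$ for some sink $v$. On this basin, $R=R(\Pi,\cdot)$ is analytic. At the points just described, $R$ and $R(\Pi',\cdot)$ have the same value and the same derivative along $\phi'$, so $\cL^{\Pi'}_{ij}R_{ij}=\pi'_{ij}$. An analytic function on a connected open set that vanishes on a set of positive measure vanishes identically. By Lemma \ref{leman}, the equation therefore holds on all of $\cB_v(\Pi)$, and in particular near $v$. Lemma \ref{lemrigid} shows that $\Pi'$ is proportional to $\Pi$, a contradiction.
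\end{proof}

\section{Identification from three populations}\label{sec4}

\subsection{The main theorem}

\begin{theorem}\label{thmmain}
\begin{itemize}
\item[(a)] If $k\ge3$, then $z_1,z_2,z_3$ identify $\Pi$ for almost every $(\Pi,z_1,z_2,z_3)\in\cP\times\cS^3$.
\item[(b)] If $k=2$, then $z_1,\dots,z_4$ identify $\Pi$ for almost every $(\Pi,z_1,\dots,z_4)\in\cP\times\cS^4$.
\end{itemize}
\end{theorem}

In this subsection, $m=2$ if $k\ge3$, and $m=3$ if $k=2$. For $\bz=(z_1,\dots,z_m)\in\cS^m$, put
$$\Phi_\bz(\Pi):=\big(M(\Pi,z_1),\dots,M(\Pi,z_m)\big).$$
By scale invariance, $\Pi$ lies in the kernel of the derivative $D\Phi_\bz(\Pi)$. We first show that it generically spans this kernel.

\begin{lemma}\label{lemrank}
$D\Phi_\bz(\Pi)$ has rank $k^2-1$ for almost every $(\Pi,\bz)\in\cP\times\cS^m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemsink} and Fubini's theorem, the finitely many sets $\cU_\bv$ cover $\cP\times\cS^m$ up to a null set. By Lemma \ref{leman}, each of them is connected and the minors of $D\Phi_\bz(\Pi)$ are analytic on it. So it suffices to find one point of rank $k^2-1$ in each nonempty $\cU_\bv$. On these sets, replacing $M$ by $R$ does not change the rank.

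\emph{Step 1: the rank at vertices.} Let $\bz^*=(e_{11},e_{22})$ if $k\ge3$, and $\bz^*=(e_{11},e_{22},e_{12})$ if $k=2$. We claim that $\Pi\mapsto(R(\Pi,z^*_\nu))_\nu$ has rank $k^2-1$ at almost every $\Pi\in\cN$. By \eqref{vertexvalue}, the kernel of its derivative consists of the matrices $H$ with
\begin{equation}\label{kernel}
(\pi_{ib}+\pi_{aj}-\pi_{ab})\,h_{ij}=\pi_{ij}\,(h_{ib}+h_{aj}-h_{ab})
\end{equation}
for all $i,j$ and all $e_{ab}$ in the list $\bz^*$. The minors of this linear system are polynomials in $\Pi$. Hence it is enough to exhibit one real matrix $\Pi$, not necessarily positive, for which the solution space is one-dimensional.

Take $\pi_{11}=\pi_{22}=0$, take $\pi_{i1}=\pi_{i2}=0$ for $i\ge3$, and let all other entries be $1$. The equations at $e_{11}$ and $e_{22}$ first give $h_{11}=h_{22}=0$, and $h_{i1}=h_{i2}=0$ for $i\ge3$. For $i,j\ge3$, they then give
$$h_{ij}=h_{1j},\qquad h_{ij}=h_{2j},\qquad 2h_{2j}=h_{21}+h_{1j},\qquad 2h_{1j}=h_{12}+h_{2j}.$$
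If $k\ge3$, it follows that $H=h_{12}\Pi$. If $k=2$, the equation at $e_{12}$ with $(i,j)=(2,1)$ gives $h_{21}=h_{12}$, with the same conclusion. This proves the claim.

\emph{Step 2: reaching the vertices from $\cU_\bv$.} By Lemma \ref{lemweak}, if the rank is $k^2-1$ at $(\Pi,\bz^*)$ with $\Pi\in\cN$, then it is $k^2-1$ at $(\Pi,\bz)$ for all $\bz$ near $\bz^*$. We are free to relabel the types of each sex and to reorder the populations. It therefore suffices to find, after doing so, a nonempty open set of $\Pi\in\cN$ for which every $v_\nu$ is a sink and $z^*_\nu$ lies in the closure of $\cB_{v_\nu}(\Pi)$.

If all the $v_\nu$ coincide, label them $e_{11}$. Take $\Pi\in\cN$ strictly increasing along each row and each column. Then $e_{11}$ is the only sink, and its basin is dense in $\cS$ by Lemma \ref{lemsink}.

Otherwise, assume that $v_1\ne v_2$. Distinct sinks cannot share a row or a column, so we may label them $v_1=e_{11}$ and $v_2=e_{22}$. Take any $\Pi\in\cN$ having these two sinks. Each sink lies in the closure of its own basin, which settles the case $k\ge3$. If $k=2$, then $v_3\in\{e_{11},e_{22}\}$. By \eqref{rep}, every point of the open edge between $e_{12}$ and $v_3$ flows to $v_3$. Since $v_3$ attracts a neighborhood of itself, so do all points of $\cS$ close enough to such a point. Hence $e_{12}$ lies in the closure of $\cB_{v_3}(\Pi)$.
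\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By scale invariance, we may work on $\cP_1:=\{\Pi\in\cP:\Pi_{tot}=1\}$, with its $(k^2-1)$-dimensional Lebesgue measure. Consider the set of $(\Pi,z_1,\dots,z_{m+1})\in\cP_1\times\cS^{m+1}$ at which identification fails. It is a projection of the $\sigma$-compact set of all $(\Pi,\Pi',z_1,\dots,z_{m+1})$ for which $\Pi\ne\Pi'$ lie in $\cP_1$ and have the same $m+1$ patterns. So it is Borel, and we can use Fubini's theorem to show that it is null.

By Lemma \ref{lemC1}, $\Phi_\bz$ is $C^1$ on all of $\cP_1$. Let $C_\bz\subset\cP_1$ be the set where its derivative is not injective. By Lemma \ref{lemrank}, $C_\bz$ is null for almost every $\bz\in\cS^m$. Fix such a $\bz$.

Since $\Phi_\bz$ is locally Lipschitz, $\Phi_\bz(C_\bz)$ has zero $(k^2-1)$-dimensional Hausdorff measure. The complement of $C_\bz$ is covered by countably many open sets on each of which $\Phi_\bz$ is bi-Lipschitz. Therefore $\Phi_\bz^{-1}(\Phi_\bz(C_\bz))$ is null in $\cP_1$. Fix $\Pi$ outside this set, tie-free and violating fine balance. Almost every $\Pi\in\cP_1$ has these properties.

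The set of candidates $\{\Pi'\in\cP_1:\Phi_\bz(\Pi')=\Phi_\bz(\Pi)\}$ is disjoint from $C_\bz$. Hence it is discrete, and thus countable. By Theorem \ref{thmrigid}(b), each candidate $\Pi'\ne\Pi$ satisfies $M(\Pi',z_{m+1})\ne M(\Pi,z_{m+1})$ for almost every $z_{m+1}$. So almost every $z_{m+1}$ excludes all of them at once.
\end{proof}

\begin{corollary}\label{corest}
Suppose that $z_1,\dots,z_{m+1}$ identify $\Pi$, and let $\mathcal K\subset\cP_1$ be a compact set containing $\Pi/\Pi_{tot}$. For each $\nu$, let $G^{(n)}_\nu$ be the final table of pairs in the stochastic model with $n$ individuals of each sex and type frequencies $z^{(n)}_\nu\to z_\nu$, constructed as in \cite{GYb}. If $\hat\Pi_n$ minimizes
$$\Pi'\mapsto\sum_\nu\big|M(\Pi',z_\nu^{(n)})-n^{-1}G_\nu^{(n)}\big|$$
over $\mathcal K$, then $\hat\Pi_n\to\Pi/\Pi_{tot}$ almost surely.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.5]{GYb} and Lemma \ref{lemC1}, these functions almost surely converge, uniformly on $\mathcal K$, to $\sum_\nu|M(\Pi',z_\nu)-M(\Pi,z_\nu)|$. The limit is continuous, and its only zero is $\Pi/\Pi_{tot}$.
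\end{proof}

\subsection{Two populations in the $3\times3$ case}

\begin{theorem}\label{thmtwo}
If $k=3$, there is a nonempty open set of $(\Pi,z_1,z_2)\in\cP\times\cS^\circ\times\cS^\circ$ such that $z_1,z_2$ do not identify $\Pi$.
\end{theorem}

\begin{proof}
We find a line of matrices with the same data at two vertices. We then perturb one of the populations so that two nondegenerate solutions survive.

Let $\Omega$ consist of the eight symbols $\omega=(\nu;ij)$ with $\nu\in\{1,2\}$ and $i,j\in[3]\setminus\{\nu\}$. Put
$$R_\omega(\Pi,z_1,z_2)=R_{ij}(\Pi,z_\nu),\qquad\lambda_\omega(H)=h_{i\nu}+h_{\nu j}-h_{\nu\nu}.$$
For $z_1,z_2\in\cS^\circ$, the eight numbers $R_\omega$ determine both patterns, since the margins are known.

\emph{Step 1: a line of solutions.} Let $\Pi_0=\one+\theta I$, where $I$ is the identity matrix and $\theta<0$ is so close to zero that $\Pi_0\in\cN$. Put $R_\omega^0=R_\omega(\Pi_0,e_{11},e_{22})$, and define a linear map $L$ from $3\times3$ matrices to $\R^\Omega$ by
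$$L_\omega(H)=h_{ij}-R^0_\omega\lambda_\omega(H).$$
By \eqref{vertexvalue}, $R_\omega^0$ equals $(1+\theta)/(1-\theta)$ if $i=j$, and $1/(1-\theta)$ otherwise. With $q=h_{11}-h_{22}$ and $r=h_{13}+h_{31}-h_{23}-h_{32}$, we have
\begin{equation}\label{relations}
\begin{aligned}
(1-\theta)(L_{1;22}-L_{2;11})&=2\theta q,\\
(1-\theta)(L_{1;33}-L_{2;33})&=(1+\theta)(q-r),\\
(1-\theta)(L_{1;23}+L_{1;32}-L_{2;13}-L_{2;31})&=2q-(2-\theta)r.
\end{aligned}
\end{equation}
The kernel of $L$ contains $\Pi_0$ and
$$H_0=\begin{pmatrix}0&2-\theta&1\\ \theta-2&0&-1\\ -1&1&0\end{pmatrix}.$$
These two matrices span it. Indeed, let $L(H)=0$. Then $q=0$, and after subtracting a multiple of $\Pi_0$ we have $h_{11}=h_{22}=0$. The equation $L_{1;22}=0$ gives $h_{12}+h_{21}=0$, so after subtracting a multiple of $H_0$ we also have $h_{12}=h_{21}=0$. Now $(1-\theta)h_{23}=h_{13}$ and $(1-\theta)h_{13}=h_{23}$, so $h_{13}=h_{23}=0$. Similarly $h_{31}=h_{32}=0$, and then $h_{33}=0$.

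Thus $L$ has rank $7$, and its image is the kernel of a linear form $\ell=(\ell_\omega)$. The third line of \eqref{relations} is a linear combination of the first two, so we can take $\ell_{1;23}=\ell_{1;32}=1$. Put $\Pi_\delta=\Pi_0+\delta H_0$. We only use $\delta$ so small that $\Pi_\delta\in\cN$ and $e_{11}$ is a sink of $\Pi_\delta$.

\emph{Step 2: the first-order perturbation.} For $\epsilon\ge0$, let $z^\epsilon=((1-\epsilon,\epsilon,0),(1,0,0))$. By Lemma \ref{lemweak},
$$\lambda_\omega(\Pi)R_\omega(\Pi,z^\epsilon,e_{22})=\pi_{ij}-\epsilon\,\psi_\omega(\Pi,\epsilon),$$
where $\psi_\omega$ is $C^1$ and $\psi_{2;ij}\equiv0$. If $e_{11}$ is a sink of $\Pi\in\cN$, then $\hat R$ is the first-order Taylor polynomial of $R$ at $e_{11}$, by Lemma \ref{lemjet}. Hence
$$\psi_{1;ij}(\Pi,0)=\frac{\pi_{ij}d_{2j}}{\mu_{ij}+\rho_2}.$$
At $\Pi_\delta$, the numerators are polynomials in $\delta$. The denominator is $1-2\theta-(2-\theta)\delta$ for $ij=22$ and $ij=33$, and it is $1-2\theta-\delta$ for $ij=32$. The remaining term is
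$$\psi_{1;23}(\Pi_\delta,0)=\frac{\theta(1-\delta)^2}{1-2\theta-(3-2\theta)\delta},$$
which has a pole that the others do not share. So the rational function $f(\delta)=\sum_\omega\ell_\omega\psi_\omega(\Pi_\delta,0)$ is not affine. It is therefore strictly convex or strictly concave on some interval of admissible $\delta$, and a chord over that interval crosses its graph transversally at two points $\delta_1\ne\delta_2$.

The functions $\lambda_{1;23}(\Pi_\delta)=(1-\theta)(1-\delta)$ and $\lambda_{1;32}(\Pi_\delta)=(1-\theta)(1+\delta)$ span the affine functions of $\delta$. Hence we can choose $b\in\R^\Omega$ such that
$$\chi(\delta):=f(\delta)+\sum_\omega\ell_\omega b_\omega\lambda_\omega(\Pi_\delta)$$
has simple zeros at $\delta_1$ and $\delta_2$.

\emph{Step 3: two solutions.} Let $\mathcal C$ be a linear complement of $\ker L$. For $\epsilon>0$, we look for solutions of
\begin{equation}\label{target}
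R_\omega(\Pi,z^\epsilon,e_{22})=R^0_\omega+\epsilon b_\omega,\qquad\omega\in\Omega,
\end{equation}
of the form $\Pi=\Pi_\delta+\epsilon K$ with $K\in\mathcal C$. After multiplication by $\lambda_\omega(\Pi)/\epsilon$, these equations become
$$L_\omega(K)-\psi_\omega(\Pi_\delta+\epsilon K,\epsilon)-b_\omega\lambda_\omega(\Pi_\delta+\epsilon K)=0.$$
At $\epsilon=0$, this system has a solution $K$ exactly when $\chi(\delta)=0$. Its Jacobian in $(\delta,K)$ is invertible when $\chi'(\delta)\ne0$. By the implicit function theorem, for a small $\epsilon>0$, \eqref{target} has two distinct solutions $\Pi^{(1)},\Pi^{(2)}\in\cN$ in the affine hyperplane $\Lambda=\Pi_0+\R H_0+\mathcal C$. At both, the derivative of $(R_\omega)_\omega$ along $\Lambda$ is invertible. They are not proportional because $0\notin\Lambda$.

Apply the implicit function theorem again, at $\Pi^{(2)}$. For every $(\Pi,z_1,z_2)$ near $(\Pi^{(1)},z^\epsilon,e_{22})$, there is a $\Pi'$ near $\Pi^{(2)}$ with $R_\omega(\Pi',z_1,z_2)=R_\omega(\Pi,z_1,z_2)$ for all $\omega$. Restricting to $z_1,z_2\in\cS^\circ$ gives the desired open set.
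\end{proof}

\section{A single population}\label{sec5}

In this section we fix $z=(x,y)\in\cS^\circ$.

\subsection{The final table}

\begin{theorem}\label{thmone}
Let $G$ be a matrix with positive entries, row sums $x_i$ and column sums $y_j$. Then $\{\Pi\in\cP:M(\Pi,z)=G\}$ has Hausdorff dimension at least $2k-1$. In particular, $z$ alone does not identify any $\Pi\in\cP$.
\end{theorem}

We need the following existence lemma.

\begin{lemma}\label{lemfix}
Let $0<b<1$, and let $F$ be a continuous matrix-valued function on $\cP$ with $F_{ij}\ge b$, $F_{i,\cdot}\le x_i-b$ and $F_{\cdot,j}\le y_j-b$ for all $i,j$. Then $Q(1;\Pi,z)=F(\Pi)$ for some $\Pi\in\cP$.
\end{lemma}

\begin{proof}
Map the box $[b/2,2/b^2]^{k\times k}$ to itself by sending $\Pi$ to the entrywise truncation of $\Pi+F(\Pi)-Q(1;\Pi,z)$. By Brouwer's theorem, there is a fixed point $\Pi$.

If $Q_{ij}(1)>F_{ij}$, then $\pi_{ij}=b/2$. This is impossible because $Q_{ij}(1)\le\pi_{ij}$. Hence $Q(1)\le F$ entrywise. It follows that $X_i,Y_j\ge b$ on $[0,1]$, and so $1\ge Q_{ij}(1)\ge\pi_{ij}b^2$. If $Q_{ij}(1)<F_{ij}$, then $\pi_{ij}=2/b^2$, which contradicts this bound.
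\end{proof}

\begin{proof}[Proof of Theorem \ref{thmone}]
Take $0<\epsilon<\min_{i,j}G_{ij}$ and $\zeta\in\cS^\circ$. Lemma \ref{lemfix} applies to $F(\Pi)=G-\epsilon M(\Pi,\zeta)$, which is continuous by Lemma \ref{lemC1}. For the resulting $\Pi$, comparing margins gives $Z(1)=\epsilon$ and $\phi_1^\Pi z=\zeta$. Then $M(\Pi,z)=G$ by \eqref{restartM}. Thus the smooth map $\Pi\mapsto(Z(1),\phi^\Pi_1z)$ sends the set in question onto a set containing $(0,\min G_{ij})\times\cS^\circ$. The latter has dimension $2k-1$, and locally Lipschitz maps do not increase Hausdorff dimension.
\end{proof}

\subsection{A census before the end of the season}

\begin{theorem}\label{thmcensus}
Let $T\in(0,\infty)$, and let $G$ be a matrix with positive entries such that $G_{i,\cdot}<x_i$ and $G_{\cdot,j}<y_j$ for all $i,j$. Then $Q(T;\Pi,z)=G$ for some $\Pi\in\cP$. If
\begin{equation}\label{threshold}
x_i-G_{i,\cdot}>e^{-2\pi/\sqrt3}x_i\quad\text{and}\quad y_j-G_{\cdot,j}>e^{-2\pi/\sqrt3}y_j\qquad\text{for all }i,j\in[k],
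\end{equation}
then there is exactly one such $\Pi$.
\end{theorem}

Uniqueness comes from a nonlinear form of Hardy's inequality on an interval.

\begin{lemma}\label{lemhardy}
Let $U,\tilde U$ be positive $C^1$ functions on $[0,1]$ with strictly negative derivatives, and suppose that they agree at $0$ and at $1$. Put $\tau=\log(U(0)/U(1))$ and
$$\mathcal I(U,\tilde U)=\int_0^1(\dot{\tilde U}-\dot U)\log\frac{U}{\tilde U}\,dt,\qquad \mathcal J(U,\tilde U)=\int_0^1(\dot{\tilde U}-\dot U)\log\frac{\dot U}{\dot{\tilde U}}\,dt.$$
Then $0\le \mathcal I(U,\tilde U)\le\frac12\big(\frac14+\frac{\pi^2}{\tau^2}\big)^{-1}\mathcal J(U,\tilde U)$.
\end{lemma}

\begin{proof}
Let $W=U-\tilde U$ and $U_\theta=\tilde U+\theta W$. Then
$$\log\frac{U}{\tilde U}=\int_0^1\frac{W}{U_\theta}\,d\theta,\qquad\log\frac{\dot U}{\dot{\tilde U}}=\int_0^1\frac{\dot W}{\dot U_\theta}\,d\theta.$$
Since $W(0)=W(1)=0$, an integration by parts in $\mathcal I$ gives
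$$\mathcal I=\frac12\int_0^1\!\!\int_0^1\frac{W^2|\dot U_\theta|}{U_\theta^2}\,dt\,d\theta,\qquad \mathcal J=\int_0^1\!\!\int_0^1\frac{\dot W^2}{|\dot U_\theta|}\,dt\,d\theta.$$
Fix $\theta$, use $r=U_\theta(t)$ as the variable, and write $W=\sqrt r\,f(\log r)$. The function $f$ vanishes at both ends of an interval of length $\tau$. The two inner integrals become $\int f^2$ and $\int(f/2+f')^2=\frac14\int f^2+\int f'^2$, respectively. The claim follows from Wirtinger's inequality $\int f'^2\ge(\pi/\tau)^2\int f^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcensus}]
By rescaling $\Pi$, assume that $T=1$. Existence is Lemma \ref{lemfix} with $F\equiv G$. Suppose that \eqref{threshold} holds and that $\Pi$ and $\tilde\Pi$ both produce $G$. Mark the second solution with tildes, write $q_{ij}=\dot Q_{ij}>0$, and put
$$D=\sum_{i,j}\int_0^1(q_{ij}-\tilde q_{ij})\log\frac{q_{ij}}{\tilde q_{ij}}\,dt\ge0.$$
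By \eqref{ode},
$$\log\frac{q_{ij}}{\tilde q_{ij}}=\log\frac{\pi_{ij}}{\tilde\pi_{ij}}+\log\frac{X_i}{\tilde X_i}+\log\frac{Y_j}{\tilde Y_j}-\log\frac{Z}{\tilde Z}.$$
The first term contributes nothing to $D$, because $q_{ij}$ and $\tilde q_{ij}$ have the same integral. Hence
$$D=\sum_i\mathcal I(X_i,\tilde X_i)+\sum_j\mathcal I(Y_j,\tilde Y_j)-\mathcal I(Z,\tilde Z).$$
By \eqref{threshold}, each $X_i$ and each $Y_j$ has $\tau<2\pi/\sqrt3$, that is, $\frac14+\pi^2/\tau^2>1$. So Lemma \ref{lemhardy} provides a constant $c<1$ with
$$D\le\frac c2\Big(\sum_i\mathcal J(X_i,\tilde X_i)+\sum_j\mathcal J(Y_j,\tilde Y_j)\Big).$$
The function $(a,b)\mapsto(a-b)\log(a/b)$ is convex and homogeneous of degree one, hence subadditive. Since $-\dot X_i=\sum_jq_{ij}$ and $-\dot Y_j=\sum_iq_{ij}$, each of the two sums above is at most $D$. Thus $D\le cD$, and $D=0$. In particular,
$$\pi_{ij}x_iy_j=q_{ij}(0)=\tilde q_{ij}(0)=\tilde\pi_{ij}x_iy_j,$$
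and so $\Pi=\tilde\Pi$.
\end{proof}

\end{document}
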